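# Theta correspondence as a Morita equivalence in the convergent range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(G',G)$ be a type I dual pair with $G$ the smaller member. Goffeng, Mesland and Şengün showed that the theta lifting of tempered representations of $G$ is Rieffel induction along an oscillator bimodule. We extend this to all unitary representations in the convergent range of Li's integral (a slightly smaller range for quaternionic pairs). Over every local field of characteristic $0$, we prove that the image of $C^*(G')$ is exactly the algebra of compact operators on the bimodule. Theta lifting is therefore a Morita equivalence with closed range. We also prove that the big theta lifts of these representations are zero or irreducible, and that the range cannot be enlarged in general.

## 1. Introduction

Let $(G',G)$ be an irreducible type I dual pair over a local field $F$ of characteristic $0$, and let $\mathbb S$ be the space of smooth vectors of its oscillator representation $\omega$. Howe duality attaches to an irreducible representation $\pi$ of $G$ its *big theta lift* $\Theta(\pi)$. This is a representation of $G'$ of finite length which, unless it is zero, has a unique irreducible quotient $\theta(\pi)$. For unitary $\pi$, Li [Li1] constructs the lift of the contragredient $\pi^*$ from the form

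$$(x\otimes u,\,y\otimes v)_\pi=\int_G\langle x,\omega(g)y\rangle\,\langle u,\pi(g)v\rangle\,dg .\tag{1.1}$$

Goffeng, Mesland and Şengün [GMS] recognised this construction as Rieffel induction. When $G$ is the smaller group, they complete $\mathbb S$ to a $(C^*(G'),C^*_r(G))$-correspondence that implements $\pi\mapsto\theta(\pi^*)$ on tempered representations. In the stable range they can replace $C^*_r(G)$ by $C^*(G)$. They also show that the image of $C^*(G')$ *contains* the compact operators if $F$ is non-archimedean and the pair is not quaternionic, and they leave the other cases open.

In this paper we find how far the bimodule extends, and we compute the image of $C^*(G')$ for all type I pairs.

### 1.1. The convergent range

The groups $G$ and $G'$ come from spaces $V$ and $V'$, of dimensions $n,m\geq1$, over a division algebra $D$. Put $\kappa=0,\frac12,1,\frac32,2$ according as $V$ is orthogonal, quaternionic skew-Hermitian, unitary, quaternionic Hermitian or symplectic, and set

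$$\ell=m-n+1-\kappa .$$

We assume throughout that $G$ is the smaller member, that is, $\ell\ge0$.

Let $\Xi$ be the Harish-Chandra function of $G$, and let $\Delta(g)$ be the norm of $g$ on the exterior algebra of $V$ (see Section 2.2). For $t\geq 0$, let $\widehat G_{[t]}$ be the set of irreducible unitary representations whose smooth matrix coefficients are $O(\Xi\Delta^t)$. It is the spectrum of a quotient $C^*_{[t]}(G)$ of $C^*(G)$. This quotient is $C^*_r(G)$ for $t=0$ and $C^*(G)$ for large $t$.

The integral (1.1) converges on $\widehat G_{[t]}$ for $t<\frac{\ell+1}2$. The union of these sets is the *convergent range*.

### 1.2. Main results

Consider the following condition:

$$0\le t<\tfrac{\ell+1}{2},\qquad\text{and}\quad t\le\tfrac{2\ell+1}{4}\ \text{ if $D$ is a quaternion algebra.}\tag{$*$}$$

**Theorem 1.** *Let $(G',G)$ be a type I dual pair over a local field of characteristic $0$ with $\ell\geq0$, and let $t$ satisfy $(*)$. Then $\mathbb S$ completes to a $(C^*(G'),C^*_{[t]}(G))$-correspondence $\mathbf\Theta_t$ with the following properties.*

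1. *For every $\pi\in\widehat G_{[t]}$, the big theta lift $\Theta(\pi^*)$ is zero or irreducible, and $\mathrm{Ind}_G^{G'}(\mathbf\Theta_t,\pi)$ is its unitary completion. In particular, (1.1) is non-zero if and only if $\theta(\pi^*)\neq0$.*
2. *The left action $\Omega$ satisfies $\Omega(C^*(G'))=\mathbb K(\mathbf\Theta_t)$.*

The two bimodules of [GMS] are the case $t=0$ and the stable range case (Remark 4.3).

**Corollary 2.** *The bimodule $\mathbf\Theta_t$ is a Morita equivalence between a quotient of $C^*(G')$ and an ideal of $C^*_{[t]}(G)$. The map $\pi\mapsto\theta(\pi^*)$ is a homeomorphism from an open subset of $\widehat G_{[t]}$ onto a closed subset of $\widehat{G'}$. Moreover, $\mathbf\Theta_t$ defines a class in $KK(C^*(G'),C^*_{[t]}(G))$.*

The bound $\frac{\ell+1}2$ is optimal for every integer $\ell$.

**Proposition 3.** *For each integer $\ell\ge0$ there is a real ortho-symplectic pair with invariant $\ell$ such that, for $t=\frac{\ell+1}2$, no $(C^*(G'),C^*_{[t]}(G))$-correspondence implements $\pi\mapsto\theta(\pi^*)$ on $\widehat G_{[t]}$.*

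For quaternionic pairs we fall short of this bound. When $\frac{2\ell+1}4<t<\frac{\ell+1}2$, we do not prove that (1.1) is non-negative; this is the only missing step. We do not treat the global correspondence.

### 1.3. Earlier work

*The bimodule.* It was introduced by Mesland and Şengün [MS], who obtained a Morita equivalence for non-archimedean equal rank pairs; see the survey [Şe]. In general, [GMS, Section 5] gives a *subquotient* of $C^*(G')$ and a *locally closed* range, under the restrictions recalled above. It uses the local Siegel–Weil formula of Gan and Ichino [GI] to pass from vectors of $\mathbb S$ to functions on $G'$. We prove a formula of the same kind in the opposite direction.

*Positivity.* Apart from odd orthogonal $G$, our proof that (1.1) is non-negative is the known one of Harris–Li–Sun [HLS] and Barbasch–Ma–Sun–Zhu [BMSZ]; see also He [He]. For odd orthogonal $G$ that argument loses $\frac12$ in $t$. We recover the loss by integrating over orbits, a device from [Li1] and [He].

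*Big theta.* Irreducibility was known for unitary representations in the stable range, by Loke–Ma [LM] and Chen–Zou [CZ]. Over non-archimedean fields, [CZ] also treats representations in general position, and Hanzer [Ha] settles the tempered case for symplectic–even orthogonal pairs. Over archimedean fields, Geng and Wu [GW] show that $\theta(\pi)$ has multiplicity one in $\Theta(\pi)$ and announce applications to irreducibility. Our archimedean statement concerns the smooth big theta lift.

*Non-vanishing.* The form (1.1) is a doubling zeta integral, so the last assertion of Theorem 1(1) is a case of a conjecture of Gan–Qiu–Takeda [GQT, Conjecture 11.5]. Known cases include non-archimedean fields [GQT, Ya] and tempered representations of real unitary groups [Ic]. We know of no earlier proof for real orthogonal and symplectic groups in the generality of Theorem 1. Our argument does not use any of these cases.

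### 1.4. Structure of the paper

Section 2 introduces the algebras $C^*_{[t]}(G)$, and Section 3 recalls what we need about theta correspondence. The bimodule is constructed in Section 4. In Section 5 we prove the Siegel–Weil formula and deduce Theorem 1 and Corollary 2 from it. Proposition 3 is proved in Section 6.

## 2. Background on $C^*$-algebras

Inner products are linear in the second variable. If $F$ is archimedean, smooth representations are Fréchet spaces and $\widehat\otimes$ is the completed projective tensor product. The letter $p$ denotes a continuous seminorm, which may change from line to line. Every element of a completed tensor product is a sum $\sum x_j\otimes y_j$ with $\sum p(x_j)p(y_j)<\infty$ for all choices of $p$.

If $F$ is non-archimedean, the smooth representations we meet have countable dimension. Every seminorm then counts as continuous, $\widehat\otimes=\otimes$, and such sums are finite.

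### 2.1. Hilbert $C^*$-modules

Let $X$ be a Hilbert module over a $C^*$-algebra $B$. The operators $T_{x,y}:z\mapsto x\langle y,z\rangle$ span a dense subspace of the algebra $\mathbb K(X)$ of compact operators. The inner products span a dense subspace of an ideal $J\subseteq B$, and $X$ is a Morita equivalence between $\mathbb K(X)$ and $J$.

In particular, $\pi\mapsto X\otimes_B\mathcal H_\pi$ is a homeomorphism from the open set

$$\widehat J=\{\pi\in\widehat B: X\otimes_B\mathcal H_\pi\ne0\}$$

onto the spectrum of $\mathbb K(X)$; see [RW]. If $B$ is of type I, so is $\mathbb K(X)$. We will use the following Stone–Weierstrass theorem.

**Theorem 2.1** ([Di, 11.1.6]). *Let $A$ be a $C^*$-subalgebra of a type I $C^*$-algebra $A_1$. Suppose that the irreducible representations of $A_1$ remain irreducible and pairwise inequivalent on $A$. Then $A=A_1$.*

### 2.2. Two functions on a classical group

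The algebra $D$ is $F$, a quadratic extension or a quaternion division algebra, and $|\cdot|$ is its module. The group $G$ is the isometry group of $V$, or its metaplectic double cover. Functions on the isometry group are pulled back to the cover.

Fix a Witt basis of $V$ with $q$ hyperbolic pairs. Let $A^+$ be the set of diagonal elements $a=(a_1,\dots,a_q)$ with $a_i\in D^\times$ and $|a_1|\le\dots\le|a_q|\le1$. Choose a special maximal compact subgroup $K$ with $G=KA^+K$.

View $V$ as a vector space over $\mathbb R$ or $\mathbb Q_p$, and give its exterior algebra a $K$-invariant norm. Let $\Delta(g)$ be the larger of the operator norms of $g$ and $g^{-1}$ on it. Then $\Delta\geq1$ is symmetric, bi-$K$-invariant and submultiplicative, and $\Delta(a)\asymp\prod|a_i|^{-1}$ on $A^+$.

Put $\rho=\frac{n-2+\kappa}2$. Harish-Chandra's estimates [W, Wa2] say that, for $a\in A^+$ and $\varepsilon>0$,

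$$c\prod_i|a_i|^{\rho-i+1}\le\Xi(a)\le C_\varepsilon\,\Delta(a)^\varepsilon\prod_i|a_i|^{\rho-i+1}.\tag{2.1}$$

We also have

$$\Delta^{-\rho}=O(\Xi),\qquad \Xi^2\Delta^{-\varepsilon}\in L^1(G),\qquad\int_K\Xi(xky)\,dk=\Xi(x)\Xi(y).\tag{2.2}$$

### 2.3. The algebras $C^*_{[t]}(G)$

For $t\ge0$ put $w_t=\Xi\Delta^t$. Let $\|f\|_t$ be the infimum of $\int_G h\,w_t$ over all bi-$K$-invariant majorants $h$ of $|f|$. Since $\int_Kw_t(xky)\,dk\le w_t(x)w_t(y)$, we have

$$\|f_1*\delta_g*f_2\|_t\le\|f_1\|_t\,w_t(g)\,\|f_2\|_t,\qquad \|f_1*f_2\|_t\le\|f_1\|_t\|f_2\|_t.\tag{2.3}$$

So the closure $\mathcal L_t$ of $C_c(G)$ for this norm is a Banach $*$-algebra of functions. It contains every continuous function of finite norm.

Call a unitary representation $\pi$ *$t$-bounded* if $\|\pi(f)\|\le\|f\|_t$ for all $f\in C_c(G)$. Let $C^*_{[t]}(G)$ be the quotient of $C^*(G)$ whose representations are the $t$-bounded ones. It is of type I, because $G$ is.

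If $\pi$ is $t$-bounded and $c\in\mathcal L_t$, then $\langle u,\pi(c)v\rangle=\int c(g)\langle u,\pi(g)v\rangle\,dg$ whenever this matrix coefficient is $O(w_t)$.

The next lemma identifies the spectrum of $C^*_{[t]}(G)$ with $\widehat G_{[t]}$. Its proof follows Cowling–Haagerup–Howe [CHH].

**Lemma 2.2.** *Let $\pi$ be a unitary representation of $G$.*

(a) *If $\langle v,\pi(\cdot)v\rangle=O(w_t)$ for a dense set of vectors $v$, then $\pi$ is $t$-bounded.*

(b) *If $\pi$ is irreducible and $t$-bounded, then $|\langle u,\pi(g)v\rangle|\le p(u)p(v)w_t(g)$ for $u,v\in\pi^\infty$.*

(c) *We have $C^*_{[0]}(G)=C^*_r(G)$, and $C^*_{[t]}(G)=C^*(G)$ for $t\ge\max(\rho,0)$.*

*Proof.* (a) Let $f\in C_c(G)$ and $h=f^**f$. For $v$ in the dense set, the $N$-th moment of the spectral measure of $\pi(h)$ at $v$ is $\langle v,\pi(h^{*N})v\rangle\le C_v\|f\|_t^{2N}$. All these measures are therefore supported in $[0,\|f\|_t^2]$, and so this interval contains the spectrum of $\pi(h)$.

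(b) By (2.3), the coefficient is $O(w_t)$ when $u$ and $v$ have the form $\pi(f)v'$ with $f\in C_c(G)$. Every smooth vector is a finite sum of such vectors [DM]. The uniform boundedness principle then provides the seminorm.

(c) The regular representation is $0$-bounded by (a), applied to $C_c(G)$. Conversely, an irreducible $0$-bounded representation has coefficients $O(\Xi)$, so it is tempered by [CHH]. (The only non-compact $G$ that is not semisimple modulo a compact centre is $O(1,1)$, which is amenable.) The last assertion follows from (a), since $w_t$ is then bounded below by (2.2). ∎

The following is a case of [HLS, Theorem A.5]. We include the short proof.

**Lemma 2.3.** *Let $\sigma_1,\sigma_2$ be unitary representations of $G$ with dense subspaces $E_1,E_2$. Suppose that the matrix coefficients of $E_1$ are $O(\Xi)$ and those of $E_2$ are $O(\Xi\Delta^{-\varepsilon})$ for some $\varepsilon>0$. Then*

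$$\int_G\langle u,(\sigma_1\otimes\sigma_2)(g)u\rangle\,dg\ge0\qquad\text{for all }u\in E_1\otimes E_2.$$

*Proof.* Write $u=\sum x_i\otimes y_i$. The functions $c_{ij}=\langle y_i,\sigma_2(\cdot)y_j\rangle$ lie in $\mathcal L_0$. If $\lambda$ is the regular representation and $f_i\in C_c(G)$, then

$$\sum_{i,j}\langle f_i,\lambda(c_{ij})f_j\rangle=\Big\|\sum_j\int_Gf_j(g)\sigma_2(g^{-1})y_j\,dg\Big\|^2\ge0 .$$

So the matrix $(c_{ij})$ is positive over $C^*_r(G)$. By Lemma 2.2, $\sigma_1$ is a representation of $C^*_r(G)$. The integral equals $\sum\langle x_i,\sigma_1(c_{ij})x_j\rangle$, which is therefore non-negative. ∎

## 3. Theta correspondence

As in [GMS], a symplectic group is replaced by its metaplectic cover when the other space has odd dimension. We fix an additive character $\psi$ and the splittings of [Ku]. The following facts are standard [MVW, Ku, Li1].

### 3.1. The oscillator representation

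If $V'=V'_1\perp V'_2$, then $\mathbb S=\mathbb S_1\widehat\otimes\mathbb S_2$ and $\omega|_G=\omega_1\otimes\omega_2$. Here we pass to the metaplectic cover of $G$ if necessary, and absorb a unitary character into $\omega_2$. A sum $\mathbb H^k$ of hyperbolic planes contributes the geometric action of $G$ on $\mathcal S(V^k)$.

In the mixed model attached to a Witt basis of $V$, the set $A^+$ acts by normalised dilations. This gives

$$|\langle x,\omega(g)y\rangle|\le p(x)p(y)\,\Delta(g)^{-m/2}\qquad(x,y\in\mathbb S,\ g\in G),\tag{3.1}$$

see [Li1, Theorem 3.2]. Since $\frac m2=\rho+\frac{\ell+1}2$, (2.2) gives

$$\Delta^{-m/2}w_t\in L^1(G)\qquad\text{for }t<\tfrac{\ell+1}2.\tag{3.2}$$

### 3.2. Howe duality

Let $\pi$ be an irreducible unitary representation of $G$. Then $\Theta(\pi^*)$ is the quotient of $\mathbb S\widehat\otimes\pi^\infty$ by the common kernel of all continuous $G$-invariant functionals.

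**Theorem 3.1** ([Ho, MVW, Wa1, GT, GS]). *The $G'$-representation $\Theta(\pi^*)$ is admissible of finite length. Its maximal semisimple quotient $\theta(\pi^*)$ is zero or irreducible. If $\theta(\pi_1^*)\simeq\theta(\pi_2^*)\neq0$, then $\pi_1\simeq\pi_2$.*

Let $\pi\in\widehat G_{[t]}$ with $t<\frac{\ell+1}2$. By (3.1), (3.2) and Lemma 2.2(b), Li's form (1.1) extends to a continuous Hermitian form on $\mathbb S\widehat\otimes\pi^\infty$. It is $G'$-invariant, and it is $G$-invariant in each variable separately.

## 4. The local oscillator bimodule

### 4.1. Positivity

**Proposition 4.1.** *If $t$ satisfies $(*)$ and $\pi\in\widehat G_{[t]}$, then Li's form is non-negative.*

*Proof.* This is clear for compact $G$, so assume that $G$ is not compact. By continuity, it suffices to treat a dense subspace of $\mathbb S\widehat\otimes\pi^\infty$.

*Case 1: $D$ is a field and $G$ is not an odd orthogonal group.* Write $V'=V_1'\perp V_2'$ with dimensions $2\rho$ and $\ell+1$. This is possible because $V'$ is diagonalisable unless it is symplectic, in which case $2\rho=n-2$ is even. By (3.1), the coefficients of $\omega_1$ are $O(\Xi)$, and those of $\omega_2\otimes\pi$ are $O(\Xi\Delta^{t-(\ell+1)/2})$. Lemma 2.3 applies.

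*Case 2: $D$ is a quaternion algebra.* Use dimensions $2\rho+\frac12$ and $\ell+\frac12$. The coefficients of $\omega_1$ are $O(\Xi\Delta^{-1/4})$, and by $(*)$ those of $\omega_2\otimes\pi$ are $O(\Xi)$. Lemma 2.3 applies with the roles exchanged.

*Case 3: $G=O(V)$ with $n\ge3$ odd.* Write $V'=\mathbb H\perp V_1'\perp V_2'$ with dimensions $2$, $n-3$ and $\ell$. Put $\sigma=\omega_1\otimes\omega_2\otimes\pi$, acting on $E=\mathbb S_1\otimes\mathbb S_2\otimes\pi^\infty$.

Let $x\in V$ be anisotropic, with stabiliser $H=O(x^\perp)$. Comparing (2.1) for $G$ and $H$ gives $\Xi|_H=O(\Xi_H\Delta^{-1/2+\varepsilon})$, and $\Delta|_H\asymp\Delta_H$. On $H$, the coefficients of $\omega_1$ are thus $O(\Xi_H)$, and those of $\omega_2\otimes\pi$ are $O(\Xi_H\Delta_H^{t-(\ell+1)/2+\varepsilon})$. By Lemma 2.3, the form

$$b_x(u,u')=\int_H\langle u,\sigma(h)u'\rangle\,dh$$

is non-negative on $E$.

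For $\Phi\in\mathcal S(V)\otimes E$ we have

$$(\Phi,\Phi)_\pi=\int_G\int_V\langle\Phi(z),\sigma(g)\Phi(g^{-1}z)\rangle\,dz\,dg .$$

This converges absolutely by (3.1) and (3.2), since the absolute value of a Schwartz function is dominated by a Schwartz function. Disintegrate $dz$ into invariant measures on the orbits $Gx\simeq G/H$ of anisotropic vectors. Put $u(y)=\sigma(y^{-1})\Phi(yx)$ for $y\in G$. After the substitution $g=yy'^{-1}$, the contribution of the orbit $Gx$ is

$$\int_{G/H}\int_{G/H}b_x(u(y),u(y'))\,dy\,dy'.$$

The kernel is continuous and positive semi-definite, and it is integrable for almost every orbit. Its integral is therefore non-negative. ∎

### 4.2. The bimodule

Let $t$ satisfy $(*)$ and put $B=C^*_{[t]}(G)$. Following [GMS], set

$$\langle x,y\rangle_G(g)=\langle x,\omega(g)y\rangle,\qquad x\cdot b=\int_Gb(g)\,\omega(g^{-1})x\,dg\qquad(b\in C_c^\infty(G)).$$

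By (3.1) and (3.2), $\langle x,y\rangle_G$ lies in $\mathcal L_t$ and has norm at most $p(x)p(y)$. One has $\langle x,y\rangle_G^*=\langle y,x\rangle_G$ and $\langle x,y\cdot b\rangle_G=\langle x,y\rangle_G*b$. For $\pi\in\widehat G_{[t]}$,

$$\langle u,\pi(\langle x,y\rangle_G)v\rangle=(x\otimes u,y\otimes v)_\pi.\tag{4.1}$$

**Proposition 4.2.** *The space $\mathbb S$ completes to a $(C^*(G'),B)$-correspondence $\mathbf\Theta_t$, and the map $\mathbb S\to\mathbf\Theta_t$ is continuous. For $\pi\in\widehat G_{[t]}$, the representation $\mathrm{Ind}_G^{G'}(\mathbf\Theta_t,\pi)$ is the separated completion of $\mathbb S\widehat\otimes\pi^\infty$ for Li's form.*

*Proof.* By (4.1) and Proposition 4.1, every matrix $(\langle x_i,x_j\rangle_G)$ is positive over $B$. Let $B^+$ be the unitisation of $B$. Then

$$\langle x\otimes b,y\otimes b'\rangle=b^*\langle x,y\rangle_G\,b'$$

is a non-negative $B$-valued form on $\mathbb S\otimes B^+$. Let $\mathbf\Theta_t$ be the separated completion.

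For $b\in C_c^\infty(G)$, the vectors $x\otimes b$ and $x\cdot b\otimes1$ have the same image in $\mathbf\Theta_t$. So $\mathbb S=\mathbb S\otimes1$ is dense, and $\|x\|\le p(x)$. The group $G'$ preserves the inner product and acts continuously on $\mathbb S$. It therefore acts strongly continuously by unitaries on $\mathbf\Theta_t$, and this action integrates to $\Omega:C^*(G')\to\mathrm{End}^*_B(\mathbf\Theta_t)$. The last assertion follows from (4.1) and density. ∎

**Remark 4.3.** In the stable range we have $m\ge2n$. Then $t=\max(\rho,0)$ satisfies $(*)$, unless $V$ is symplectic and $m=2n$. This is the pair excluded in [GMS]. By Lemma 2.2(c), we recover their bimodule over $C^*(G)$.

## 5. The image of $\Omega$

### 5.1. Doubling

We recall the doubling formalism [Ku, Li2, GI]. Let $\mathbb G'$ be the group attached to $V'\perp(-V')$. Let $P$ be the stabiliser of the diagonal, with unipotent radical $N$, and let $i:G'\to\mathbb G'$ be the inclusion of the first factor. The map $g'\mapsto P\,i(g')$ is a local isomorphism from $G'$ to the compact manifold $P\backslash\mathbb G'$.

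The oscillator representation $\boldsymbol\omega$ of $\mathbb G'\times G$ is realised on $\mathcal S(V^m)$, with $G$ acting geometrically. Write $Q(z)$ for the Gram matrix of $z\in V^m$. The group $N$ is parametrised by the dual of the space of such Hermitian or skew-Hermitian matrices, and $n(b)\in N$ acts by multiplication by $\psi(\langle b,Q(z)\rangle)$. A Weyl element $w$ acts by the Fourier transform.

A partial Fourier transform identifies $\mathbb S\widehat\otimes\overline{\mathbb S}$ with $\mathcal S(V^m)$, unitarily and $G$-equivariantly. The formula $\mathcal F_\varphi(h)=(\boldsymbol\omega(h)\varphi)(0)$ defines a continuous $\mathbb G'$-map $\mathcal F$ from $\mathcal S(V^m)$ to a degenerate principal series $I$ induced from $P$. We have

$$\mathcal F_{y\otimes\bar x}(i(g'))=\langle x,\omega(g')y\rangle,\tag{5.1}$$

up to a non-zero constant and a character of $G'$. These factors can be absorbed into the function $f$ below, so we suppress them.

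**Lemma 5.1.** *The form $\mathcal I(\varphi,\varphi')=\int_G\langle\varphi,\boldsymbol\omega(g)\varphi'\rangle\,dg$ on $\mathcal S(V^m)$ is continuous, $\mathbb G'$-invariant and non-negative. Its radical is $\ker\mathcal F$.*

*Proof.* By (3.1) for the doubled space, the integrand is $O(\Delta^{-m})=O(\Xi^2\Delta^{-\ell-1})$. This gives convergence and continuity, and it justifies the use of Fubini's theorem below. Invariance is clear.

Since $\ell\ge0$, either $m\ge n$, or $V$ is orthogonal and $m=n-1$. In the first case, let $U\subseteq V^m$ be the set of tuples spanning $V$. In the second, let $U$ be the set where $Q$ is invertible. In both cases $U$ is open and of full measure, and $G$ acts properly on it. By Witt's theorem, $Q$ is injective on $G\backslash U$.

Put $\varphi^\flat(z)=\int_G\varphi(g^{-1}z)\,dg$. For the quotient measure on $G\backslash U$ and some constant $c\neq0$,

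$$\mathcal I(\varphi,\varphi')=\int_{G\backslash U}\overline{\varphi^\flat}\,\varphi'^\flat,\qquad\mathcal F_\varphi(w\,n(b))=c\int_{G\backslash U}\varphi^\flat\,\psi(\langle b,Q\rangle).$$

The first formula shows that $\mathcal I\ge0$.

Suppose that $\mathcal F_\varphi=0$. By the second formula, the push-forward under $Q$ of the finite measure with density $\varphi^\flat$ has zero Fourier transform, so it vanishes. As $Q$ is injective, $\varphi^\flat=0$ almost everywhere, and $\varphi$ lies in the radical.

Conversely, if $\varphi$ lies in the radical, so does $\boldsymbol\omega(h)\varphi$ for every $h\in\mathbb G'$. The second formula with $b=0$ then gives $\mathcal F_\varphi(wh)=0$ for all $h$. ∎

### 5.2. A local Siegel–Weil formula

**Proposition 5.2.** *For every $f\in C_c^\infty(G')$ there are $\zeta_j,\eta_j\in\mathbb S$, with $\sum_jp(\zeta_j)p(\eta_j)<\infty$ for all $p$, such that for all $x,y\in\mathbb S$*

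$$\langle x,\omega(f)y\rangle=\sum_j\int_G\langle\eta_j,\omega(g)y\rangle\,\langle x,\omega(g^{-1})\zeta_j\rangle\,dg.\tag{5.2}$$

*Proof.* Let $R=\mathcal S(V^m)/\ker\mathcal F$. It embeds continuously in $I$, so it is admissible of finite length. If $F$ is archimedean, $R$ is also a smooth Fréchet representation of moderate growth, hence a Casselman–Wallach representation. Let $R^\vee$ be its contragredient in the same category.

By Lemma 5.1, $\mathcal I$ is an invariant inner product on $R$. The isotypic components of $R$ for a maximal compact subgroup of $\mathbb G'$ are finite-dimensional. So $\varphi\mapsto\mathcal I(\varphi,\cdot)$ is a conjugate-linear equivariant bijection between the finite vectors of $R$ and those of $R^\vee$. It is then a bijection $R\to R^\vee$. This is immediate for non-archimedean $F$. For archimedean $F$ it follows from the Casselman–Wallach theorem [W, Chapter 11], by which an isomorphism of Harish-Chandra modules extends to their smooth globalisations of moderate growth.

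Now consider the functional $s\mapsto\int_{G'}f(g')\,s(i(g'))\,dg'$ on $I$. Since $G'\to P\backslash\mathbb G'$ is a local isomorphism, this functional is integration against a smooth section over $P\backslash\mathbb G'$. It thus belongs to $I^\vee$, and it restricts to an element of $R^\vee$. Hence there is $\varphi_f\in\mathbb S\widehat\otimes\overline{\mathbb S}$ with

$$\int_{G'}f(g')\,\mathcal F_\varphi(i(g'))\,dg'=\mathcal I(\varphi_f,\varphi)\qquad\text{for all }\varphi.$$

Write $\varphi_f=\sum\eta_j\otimes\bar\zeta_j$, take $\varphi=y\otimes\bar x$, and use (5.1). ∎

### 5.3. Irreducibility of big theta

We would like to apply a $G$-invariant functional to both sides of (5.2). This cannot be done directly, because the integral converges only weakly. We therefore apply the formula higher up in the Witt tower and descend by a limit. The limit is modelled on the usual computation of the leading term of a matrix coefficient.

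**Proposition 5.3.** *Let $0\le t<\frac{\ell+1}2$ and $\pi\in\widehat G_{[t]}$. Let $\Lambda$ be a continuous $G$-invariant functional on $\mathbb S\widehat\otimes\pi^\infty$. For every $f\in C_c^\infty(G')$ there is $\Phi\in\mathbb S\widehat\otimes\pi^\infty$ such that*

$$\Lambda(\omega(f)x\otimes v)=(\Phi,x\otimes v)_\pi\qquad(x\in\mathbb S,\ v\in\pi^\infty).$$

*Consequently, $\Theta(\pi^*)$ is the quotient of $\mathbb S\widehat\otimes\pi^\infty$ by the radical of Li's form.*

*Proof.* Each $x\in\mathbb S$ is a finite sum of vectors $\omega(b)x'$ with $b\in C_c^\infty(G)$, by [DM] in the archimedean case. So the functional $\Lambda(x\otimes\cdot)$ is given by a smooth vector:

$$\Lambda(x\otimes v)=\langle Tx,v\rangle,\qquad Tx\in\pi^\infty.$$

The conjugate-linear map $T:\mathbb S\to\pi^\infty$ is continuous by the closed graph theorem.

*Step 1: a larger pair.* Let $V'_+=V'\perp\mathbb H^n$, with group $G'_+$. Realise its oscillator representation $\omega_+$ in the mixed model $\mathcal S(V^n,\mathbb S)$, where

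$$(\omega_+(g)\xi)(z)=\omega(g)\,\xi(g^{-1}z)\qquad(g\in G).$$

Consider the parabolic subgroup of $G'_+$ with Levi factor $GL_n(D)\times G'$, and take preimages in the metaplectic case. Let $N_+$ be its unipotent radical and $\overline N_+$ the opposite one.

An element $h\in GL_n(D)$ acts by $\xi(z)\mapsto\nu(h)\xi(zh)$ for a character $\nu$. Evaluation at $z=0$ is $N_+$-invariant and $G'$-equivariant.

For $r\in F^\times$ put $(d_r\xi)(z)=\xi(rz)$. This operator is a multiple of the action of the scalar matrix $r$. As $r\to0$, conjugation by this matrix contracts $N_+$. Hence

$$d_r^{-1}\omega_+(\bar u)\,d_r=\omega_+(\bar u_r)\qquad(\bar u\in\overline N_+),$$

where $\bar u_r\to1$ uniformly for $\bar u$ in compact sets.

Choose smooth compactly supported functions $f_1,f_2,f_3$ on $N_+$, $GL_n(D)$, $\overline N_+$, with $\int f_1=\int f_2\nu=\int f_3=1$. The product map $N_+\times GL_n(D)\times G'\times\overline N_+\to G'_+$ is a local isomorphism. So there is $f_+\in C_c^\infty(G'_+)$ with

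$$\omega_+(f_+)=\omega_+(f_1)\,\omega_+(f_2)\,\omega_+(f)\,\omega_+(f_3).$$

Since $d_r$ does not change the value at $0$, we obtain, in $\mathbb S$,

$$(\omega_+(f_+)d_r\xi)(0)=\omega(f)\int_{\overline N_+}f_3(\bar u)\,(\omega_+(\bar u_r)\xi)(0)\,d\bar u\ \xrightarrow[r\to0]{}\ \omega(f)\,\xi(0).\tag{5.3}$$

*Step 2: applying $\Lambda$.* Let $\zeta_j,\eta_j\in\mathcal S(V^n,\mathbb S)$ be given by Proposition 5.2 for the pair $(G'_+,G)$ and the function $f_+$. Fix $\xi$ and put $c_j(g)=\langle\eta_j,\omega_+(g)\xi\rangle$. Then $|c_j|\le p(\eta_j)p(\xi)\Delta^{-m/2}$.

We claim that, if $z\in V^n$ is a basis of $V$, then

$$(\omega_+(f_+)\xi)(z)=\sum_j\int_Gc_j(g)\,\omega(g^{-1})\zeta_j(gz)\,dg.\tag{5.4}$$

Indeed, $\|gz\|\ge c\|g\|$ for $z$ in a compact set of bases. In the non-archimedean case the integrands are therefore compactly supported. In the archimedean case, the rapid decay of $\zeta_j$ beats the moderate growth of $\omega$. So the right side converges in $\mathbb S$, locally uniformly on the open set of bases. By (5.2), the two sides have the same pairing with every test function compactly supported in that set. This proves the claim.

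Apply $\Lambda(\cdot\otimes v)$ to (5.4). By $G$-invariance,

$$\Lambda(\omega(g^{-1})\zeta_j(gz)\otimes v)=\langle T\zeta_j(gz),\pi(g)v\rangle .$$

By Lemma 2.2(b), this is bounded by $p(\zeta_j)p(v)w_t(g)$, *uniformly in $z$*. Let $z\to0$ through bases. By (3.2) and dominated convergence,

$$\Lambda\big((\omega_+(f_+)\xi)(0)\otimes v\big)=\sum_j\int_G\langle\eta_j,\omega_+(g)\xi\rangle\,\langle T\zeta_j(0),\pi(g)v\rangle\,dg.\tag{5.5}$$

*Step 3: descent.* Choose $\xi_0\in\mathcal S(V^n)$ with $\xi_0(0)=1$, and take $\xi=d_r(\xi_0\otimes x)$ in (5.5). By (5.3), the left side tends to $\Lambda(\omega(f)x\otimes v)$ as $r\to0$. On the right,

$$\langle\eta_j,\omega_+(g)\xi\rangle=\int_{V^n}\xi_0(rg^{-1}z)\,\langle\eta_j(z),\omega(g)x\rangle\,dz .$$

This tends to $\langle\eta_j^\circ,\omega(g)x\rangle$, where $\eta_j^\circ=\int\eta_j(z)\,dz\in\mathbb S$. By (3.1), it is bounded by $p(\eta_j)p(x)\Delta(g)^{-m/2}$, uniformly in $r$. A second use of (3.2) and dominated convergence proves the asserted identity, with

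$$\Phi=\sum_j\eta_j^\circ\otimes T\zeta_j(0).$$

Finally, let $\Psi$ lie in the radical of Li's form. By continuity, $\Lambda((\omega(f)\otimes1)\Psi)=0$ for every $f$. Letting $f$ run through an approximate identity gives $\Lambda(\Psi)=0$. Conversely, every $(\Phi,\cdot)_\pi$ is a continuous $G$-invariant functional. So the radical is the common kernel of all such functionals. ∎

### 5.4. Proof of the main results

*Proof of Theorem 1.* The correspondence was constructed in Proposition 4.2.

(1) By Propositions 4.1 and 5.3, Li's form is an invariant inner product on $\Theta(\pi^*)$. This representation is admissible of finite length, so it is semisimple. By Theorem 3.1, it equals $\theta(\pi^*)$ and is zero or irreducible. By Proposition 4.2, its completion is $\mathrm{Ind}_G^{G'}(\mathbf\Theta_t,\pi)$.

(2) Let $f\in C_c^\infty(G')$, and let $\zeta_j,\eta_j$ be as in Proposition 5.2. Since $\|T_{\zeta_j,\eta_j}\|\le p(\zeta_j)p(\eta_j)$, the series $S=\sum_jT_{\zeta_j,\eta_j}$ converges in $\mathbb K(\mathbf\Theta_t)$. Replacing $x$ by $\omega(h^{-1})x$ in (5.2), for $h\in G$, gives

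$$\langle x,\omega(f)y\rangle_G=\sum_j\langle x,\zeta_j\rangle_G*\langle\eta_j,y\rangle_G$$

pointwise on $G$. The series also converges in $\mathcal L_t$, and its image in $C^*_{[t]}(G)$ is $\langle x,Sy\rangle$. As $\mathbb S$ is dense in $\mathbf\Theta_t$, we get $\Omega(f)=S$. Hence $\Omega(C^*(G'))\subseteq\mathbb K(\mathbf\Theta_t)$.

By Section 2.1, the algebra $\mathbb K(\mathbf\Theta_t)$ is of type I, and its irreducible representations are its actions on the non-zero spaces $\mathbf\Theta_t\otimes_B\mathcal H_\pi$ with $\pi\in\widehat G_{[t]}$. By (1), their restrictions to $\Omega(C^*(G'))$ are the irreducible representations $\theta(\pi^*)$. These are pairwise inequivalent by Theorem 3.1. Theorem 2.1 now gives equality. ∎

*Proof of Corollary 2.* By Theorem 1(2), $\mathbb K(\mathbf\Theta_t)\simeq C^*(G')/\ker\Omega$, and the spectrum of this quotient is closed in $\widehat{G'}$. By Theorem 1(1), the spectrum of the ideal spanned by the inner products is $\{\pi\in\widehat G_{[t]}:\theta(\pi^*)\ne0\}$. The first two assertions follow from Section 2.1. Since $\mathbf\Theta_t$ is countably generated and $\Omega$ acts by compact operators, $(\mathbf\Theta_t,\Omega,0)$ is a Kasparov module. ∎

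## 6. The boundary of the convergent range

For a representation $\pi$ of a real orthogonal group $O(V)$, let $n(\pi)$ be the least $k$ such that $\pi$ has a non-zero theta lift to the symplectic group of rank $k$. The lift is then non-zero for all larger $k$. We will use two further facts.

- The conservation relation of Sun and Zhu [SZ] states that $n(\pi)+n(\pi\otimes\det)=\dim V$.
- If $\pi$ occurs in the correspondence, each of its $K$-types of lowest degree in the Fock model occurs in the joint harmonics, in that degree [Ho, Lemmas 3.3 and 4.1].

*Proof of Proposition 3.* Put $q=\ell+2$ and $G=O(q,1)$, and let $V'$ be symplectic of dimension $2q-2$. This pair has invariant $\ell$, and $\rho=\frac{\ell+1}2$. So for $t=\frac{\ell+1}{2}$ we have $C^*_{[t]}(G)=C^*(G)$. By Section 2.1, it suffices to show that the set of unitary representations with non-zero lift is not open in $\widehat G$. All the representations below are self-contragredient.

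For $0<s<\rho$, let $\pi_s$ be the spherical complementary series, realised on even functions on the null cone that are homogeneous of degree $-\rho-s$. Its $O(q)\times O(1)$-types are $\mathcal H^k\boxtimes\mathrm{sgn}^k$ for $k\ge0$, where $\mathcal H^k$ is the space of spherical harmonics of degree $k$. At $s=\rho$ there are two constituents: the trivial representation, and a unitary representation $\tau$ containing the types with $k\ge1$. It is classical that $\pi_s\to\tau$ in $\widehat G$ as $s\to\rho$.

The map $\phi\mapsto\int_{\mathbb R^\times}\phi(r\,\cdot)\,|r|^{\rho+s}\,d^\times r$ is a non-zero $G$-map from $\mathcal S(V)$ to $\pi_s^\infty$. So $n(\pi_s)\le1$, and hence $n(\pi_s\otimes\det)\ge q$.

The Fock model for the symplectic group of rank one is $\mathbb C[x_1,\dots,x_q,y]$. In it, $\mathcal H^k\boxtimes\mathrm{sgn}^k$ has degree $k$ for even $k$ and $k+1$ for odd $k$. So $\mathcal H^1\boxtimes\mathrm{sgn}$ is a type of lowest degree in $\tau$. In degree $2$ it occurs only on the span of the $x_iy$. This span contains no non-zero joint harmonic, since joint harmonics are killed by all the operators $\partial_{x_i}\partial_y$. Thus $n(\tau)\ge2$, and hence $n(\tau\otimes\det)\le q-1$.

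So $\tau\otimes\det$ has a non-zero lift to $G'$, although it is a limit of the representations $\pi_s\otimes\det$, whose lifts vanish. ∎
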